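\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\usepackage[margin=0.8in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\wh}{\widehat}
\newcommand{\bo}{\mathscr{O}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
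\newcommand{\mra}{\mathring{a}}
\newcommand{\mrb}{\mathring{b}}
\newcommand{\mrphi}{\mathring{\phi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\DG}{Diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Quasi-tight multiframelets with the fewest generators]{Balanced Quasi-tight Multiframelets with Compact Transforms and the Minimum Number of Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Lu proved that every compactly supported $d$-refinable vector function with $r\ge2$ entries yields a quasi-tight multiframelet with the highest vanishing moments, the highest balancing order and a compact discrete transform. Their proof produces $2dr$ generators. We determine the smallest possible number when the shifts are stable and the mask satisfies a nondegeneracy condition, which holds for all splines with $r$-fold integer knots. The minimum is $(d-1)r+1$, one more than for a wavelet basis, unless the Gramian has constant determinant, in which case it is $(d-1)r$. Thus three generators are necessary and sufficient for the dyadic Hermite cubics. Some condition on the mask is needed. Without any extra hypothesis, $(d+1)r$ generators suffice. The main step is to construct a positive definite matrix of Laurent polynomials with constant determinant which the transition operator changes by a term of rank one.
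\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background on Quasi-tight Multiframelets}
Let $d\ge2$ be an integer. One level of a discrete multiframelet transform with multiplicity $r$ and $s$ generators turns $dr$ numbers into $r+s$ numbers. Hence $s$ measures its redundancy, and $s=(d-1)r$ corresponds to a basis. This paper asks how small $s$ can be if no other desirable property is given up.

We first fix notation. A finitely supported matrix-valued filter $a$ is identified with the Laurent polynomial $a(z)=\sum_ka(k)z^k$, and $z=e^{-i\xi}$ on the unit circle $\T$. We write $a^\star(z):=\overline{a(1/\bar z)}^\tp$. A square filter is \emph{strongly invertible} if its inverse is a Laurent polynomial. The symbol $\bo(|\xi|^m)$ always refers to $\xi\to0$.

Throughout, $\phi\in(L_2(\R))^r$ is compactly supported, $r\ge2$, and $\wh\phi(d\xi)=a(z)\wh\phi(\xi)$ for an $r\times r$ filter $a$. We assume that $a$ has $m\ge1$ \emph{sum rules}: for some $1\times r$ filter $\upsilon$ with $\upsilon(1)\wh\phi(0)=1$,
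\begin{equation}\label{sr}
\upsilon(z^d)a(\omega z)=\delta_{\omega,1}\upsilon(z)+\bo(|\xi|^m)\qquad\text{whenever }\omega^d=1.
\end{equation}
Using the oblique extension principle of \cite{chs,dhrs}, Han and Lu proved the following result.

\begin{theorem}[{\cite[Theorem 1.2]{hl}}]\label{thm:hl}
There are an integer $s$, filters $\theta$ and $b$ of sizes $r\times r$ and $s\times r$, and $D=\DG(\epsilon_1,\dots,\epsilon_s)$ with $\epsilon_j=\pm1$, such that the following hold for $\wh{\mrphi}:=\theta\wh\phi$ and $\wh\psi(d\,\cdot):=b\wh\phi$.
\begin{enumerate}
\item $\{\mrphi;\psi\}_{(\epsilon_1,\dots,\epsilon_s)}$ is a quasi-tight $d$-framelet in $L_2(\R)$, i.e., $(\{\mrphi;\psi\},\{\mrphi;D\psi\})$ is a dual $d$-framelet, and $\psi$ has $m$ vanishing moments.
\item $\theta$ is strongly invertible, and $\mra:=\theta(z^d)a\theta^{-1}$ and $\mrb:=b\theta^{-1}$ satisfy
\begin{equation}\label{fb}
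\mra^\star(z)\mra(\omega z)+\mrb^\star(z)D\mrb(\omega z)=\delta_{\omega,1}I_r\qquad\text{whenever }\omega^d=1.
\end{equation}
\item $\mrb$ has $m$ balanced vanishing moments.
\item The discrete transform of $\{\mra;\mrb\}$ is compact, i.e., it uses only finitely supported filters, and it has balancing order $m$.
\end{enumerate}
\end{theorem}

Put $\Upsilon(\xi):=[1,e^{-i\xi/r},\dots,e^{-i(r-1)\xi/r}]^\tp$. By \cite[Theorem 3.4]{hl}, the balancing properties in items (3) and (4) follow from
\begin{equation}\label{bal}
\mrb(z)\Upsilon(\xi)=\bo(|\xi|^m),\qquad \mra(z)\Upsilon(\xi)=\Upsilon(d\xi)+\bo(|\xi|^m).
\end{equation}

The proof in \cite{hl} gives $s=2dr$. Theorem~\ref{thm:hl} has its origin in Han's work on dual multiframelets \cite{han09}. It was extended to several variables in \cite{hl2}, and multivariate dual versions appear in \cite{lu1,lu2}. The closest result on the number of generators is due to Diao and Han \cite{dh}, who found the minimum for scalar quasi-tight framelets with a \emph{prescribed} moment correction filter. Their matrix factorization theorems also apply to a prescribed $\theta$ when $r\ge2$. The matrix to be factorized, however, has size $dr$. To get below $dr$ generators one must choose $\theta$ so that this matrix has low rank, while keeping $\theta$ strongly invertible.

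\subsection{Our Contributions}
Let $s_{\min}$ be the least $s$ for which items (1)--(4) of Theorem~\ref{thm:hl} can be achieved. The \emph{Gramian}
\[
\Phi(z):=\sum_{k\in\Z}\wh\phi(\xi+2\pi k)\overline{\wh\phi(\xi+2\pi k)}^\tp
\]
is a Laurent polynomial, and $\phi$ is \emph{stable} if $\Phi>0$ on $\T$. We use two conditions on the mask.
\begin{enumerate}
\item[(H1)] $a(z)$ is not the zero matrix for any $z\in\T$ with $z^d\ne1$.
\item[(H2)] Every $z\in\C$ with $|z|>1$ has a $d$-th root $\zeta$ with $\det a(\zeta)\det a^\star(\zeta)\ne0$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\phi$ and $a$ be as in Theorem~\ref{thm:hl}.
\begin{enumerate}
\item[(i)] Always $(d-1)r\le s_{\min}\le(d+1)r$.
\item[(ii)] If $\phi$ is stable and \textup{(H1)} and \textup{(H2)} hold, then
\[
s_{\min}=\begin{cases}(d-1)r,&\text{if $\det\Phi$ is constant},\\ (d-1)r+1,&\text{otherwise}.\end{cases}
\]
In the second case one can take $D=\DG(1,\dots,1,-1)$.
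\end{enumerate}
\end{theorem}

Define $\Tr$ and the \emph{transition operator} $T$ by
\[
(\Tr f)(z^d):=\sum_{\omega^d=1}f(\omega z),\qquad TX:=\Tr(aXa^\star).
\]
Then $T\Phi=\Phi$. Item (ii) rests on the following result.

\begin{theorem}\label{thm:rank1}
Suppose that $\phi$ is stable and that \textup{(H1)} and \textup{(H2)} hold. Then there are Laurent polynomials $G$ and $h$, of sizes $r\times r$ and $r\times1$, such that $G>0$ on $\T$, $\det G$ is constant, and
\[
TG=G+hh^\star,\qquad \upsilon h=\bo(|\xi|^m),\qquad G\upsilon^\star=\wh\phi+\bo(|\xi|^m).
\]
\end{theorem}

A few comments are in order.
\begin{enumerate}
\item The excess over a basis drops from $(d+1)r$ generators to one, for all $d$, $r$ and $m$. The hypotheses cover splines with multiple knots (Example~\ref{ex:spline}).
\item Condition (H2) cannot be deleted (Example~\ref{ex:fail}), but we do not claim that (H1) or (H2) is necessary. In particular, masks with $\det a\equiv0$ are covered only by item (i). Our filters may have complex coefficients, and we obtain no bound on their lengths.
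\item We first solve $TG=G+hh^\star$ with $\det G\equiv0$ and then move the determinant to a small positive constant. Perturbing from an identically vanishing determinant is an idea from pole placement \cite{wang,rsw}. Here $TG$ depends on the unknown, so zeros of $\det G$ may come in from infinity. Most of the proof is devoted to preventing this. The use of $T$ to find moment correction filters goes back to \cite{chs,mo}.
\end{enumerate}

\subsection{Paper Structure}
Section~\ref{sec:fb} converts $G$ into a filter bank. Section~\ref{sec:sing} constructs solutions with $\det G\equiv0$. Section~\ref{sec:deg} bounds the degree of $\det TG$, and Section~\ref{sec:family} finds a nondegenerate solution attaining this bound. Theorems~\ref{thm:main} and~\ref{thm:rank1} are proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} contains examples.

\section{From the Transition Operator to Filter Banks}\label{sec:fb}

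Multiplying $\wh\phi$ by a strongly invertible filter changes neither our hypotheses nor our conclusions. By the normal form in \cite[Theorem 1.4]{hl}, we assume from now on that
\[
\upsilon=e_1^\tp,\qquad \wh\phi(\xi)=e_1+\bo(|\xi|^{2m}),\qquad\text{and hence}\quad a(z)e_1=e_1+\bo(|\xi|^{2m}).
\]
Let $\cH$ be the space of $r\times r$ matrices of class $C^{2m}$ on $\T$ whose first row and column are $\bo(|\xi|^m)$ and whose $(1,1)$-entry is $\bo(|\xi|^{2m})$. Put
\[
\cG:=e_1e_1^\tp+\cH,\qquad \Delta:=\DG((1-z)^m,I_{r-1}).
\]
By \eqref{sr}, $T\cH\subset\cH$ and $T\cG\subset\cG$. A Hermitian $X\in\cH$ satisfies $\pm X\le C\|X\|_{C^{2m}}\Delta\Delta^\star$.

\begin{prop}\label{prop:fb}
Let $G\in\cG$ be a Laurent polynomial with $G>0$ on $\T$ and $\det G$ constant. Suppose that $TG=G+H\Sigma H^\star$, where $H$ is an $r\times k$ Laurent polynomial with $e_1^\tp H=\bo(|\xi|^m)$ and $\Sigma$ is a diagonal matrix of signs. Then items \textup{(1)--(4)} of Theorem~\ref{thm:hl} hold with $D=\DG(I_{(d-1)r},-\Sigma)$.
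\end{prop}

\begin{proof}
By the matrix Fej\'er--Riesz lemma, $G=\theta^{-1}(\theta^{-1})^\star$, and $\theta$ is strongly invertible because $\det G$ is constant. Note that $\|\theta e_1\|^2=1+\bo(|\xi|^m)$. We may multiply $\theta$ on the left by the unitary Laurent polynomials
\[
\exp t(cz^le_ie_j^\tp-\bar cz^{-l}e_je_i^\tp),\qquad t\in\R,\ |c|=1,\ l\in\Z,\ i\ne j.
\]
Their infinitesimal generators generate the Lie algebra of the connected Lie group of $SU(r)$-valued functions modulo $\bo(|\xi|^m)$. So they generate this group, which acts transitively on unit vectors modulo $\bo(|\xi|^m)$. We may therefore assume that $\theta\wh\phi=r^{-1/2}\Upsilon+\bo(|\xi|^m)$.

Write $\mra(z)=\sum_{j=0}^{d-1}z^j\mra_j(z^d)$ and $A:=\sqrt d\,[\mra_0,\dots,\mra_{d-1}]$, and associate $B$ with $\mrb$ in the same way. Then \eqref{fb} is equivalent to
\begin{equation}\label{poly}
A^\star A+B^\star DB=I_{dr}.
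\end{equation}
We have $AA^\star=\theta(TG)\theta^\star$. Hence the rows of $[A,\theta H]$ are orthonormal for the Hermitian form $\Sigma_1:=\DG(I_{dr},-\Sigma)$. Their orthogonal complement over the principal ideal domain $\C[z,z^{-1}]$ is free, and its Gram matrix is strongly invertible and has the signature of $D$. By \cite[Theorem 2]{dh}, a nonsingular Hermitian Laurent polynomial with this constant signature equals $UDU^\star$ for a square Laurent polynomial $U$. Here $U$ must be strongly invertible. We obtain a square Laurent polynomial
\[
W=\begin{bmatrix}A&\theta H\\ B&B_1\end{bmatrix}\qquad\text{with}\quad W\Sigma_1W^\star=\DG(I_r,D).
\]
Then $W^\star\DG(I_r,D)W=\Sigma_1$, which gives \eqref{poly}.

Moreover, $\Tr(\mrb\mra^\star)=BA^\star=B_1\Sigma H^\star\theta^\star$. Multiply this on the right by $(\theta^{-1})^\star e_1$ and use \eqref{sr}. We get $\mrb(\theta^{-1})^\star e_1=\bo(|\xi|^m)$. Since $(\theta^{-1})^\star e_1=\theta Ge_1=\theta\wh\phi+\bo(|\xi|^m)$, the function $\psi$ has $m$ vanishing moments and \eqref{bal} holds. Item (1) now follows from the oblique extension principle \cite[Theorem 1.1]{hl}, as $\|\wh{\mrphi}(0)\|=1$.
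\end{proof}

\section{Solutions with Vanishing Determinant}\label{sec:sing}

In Sections~\ref{sec:sing}--\ref{sec:family} we assume the hypotheses of Theorem~\ref{thm:rank1}. The solutions $\zeta$ of $\zeta^{d^k}=z$ are the \emph{nodes of level $k$} of $z$, and those of level one are its \emph{children}.

\begin{lemma}\label{lem:sub}
There are $c_0>0$ and an $r\times(r-1)$ Laurent polynomial $P$ such that $Pe_1=e_1+\bo(|\xi|^m)$, $PP^\star\in\cG$, and $T(PP^\star)-PP^\star\ge2c_0\Delta\Delta^\star$ on $\T$.
\end{lemma}

\begin{proof}
\emph{Step 1: a family of candidates.} Choose $\sigma\in C_c^\infty(-\pi/d,\pi/d)$ with $\sigma=1-\xi^{2m}$ near $0$ and $0\le\sigma<1$ for $\xi\ne0$. Put $\chi(\xi):=\prod_{j\ge1}\sigma(\xi/d^j)$. For $|\xi|\le\pi$ define $\alpha_0:=\sigma e_1e_1^\tp$, of size $r-1$, and $P_0:=\chi\wh\phi e_1^\tp$. Then $P_0=\Tr(aP_0\alpha_0)$.

Let $\alpha=\alpha_0+\beta$. Here $\beta$ ranges over a finite-dimensional complex space of smooth matrices with $\beta e_1=0$ near the $d$-th roots of unity and $e_1^\tp\beta=0$ near $1$. For small $\xi_0>0$, consider the $C^{2m}$ matrices $f$ with $fe_1=0$ for $|\xi|<\xi_0$ and $e_1^\tp f=\bo(|\xi|^m)$. This space contains $\Tr(aP_0\beta)$. The operator $f\mapsto\Tr(af\alpha)$ acts on it and is nilpotent when $\beta=0$. Thus for small $\beta$ the equation
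\begin{equation}\label{Peq}
P=\Tr(aP\alpha)
\end{equation}
has a solution $P=P_0+f$ which is holomorphic in $\beta$, and $PP^\star\in\cG$.

\emph{Step 2: $H(z):=[a(\zeta)P(\zeta)]_{\zeta^d=z}$ can be given rank $r$ on all of $\T$.} It suffices to show for each $z$ that some maximal minor of $H(z)$ is not identically zero in $\beta$. Indeed, by compactness one space of $\beta$'s then works for all $z$. The pairs $(z,\beta)$ of lower rank lie in countably many $C^1$ submanifolds of real codimension two, so almost every small $\beta$ avoids them.

Each Taylor coefficient of $\beta\mapsto H(z)$ involves finitely many values of $\beta$. By interpolation, we may therefore test with $\beta$ supported on finitely many nodes of $z$. For such $\beta$, \eqref{Peq} is a finite linear system whose solution is rational in the values of $\beta$. So these values need not be small.

If $\zeta=e^{-i\xi}$ is not periodic under $\zeta\mapsto\zeta^d$, then $P(\zeta)$ can be made arbitrary by changing $\alpha$ at the nodes of $\zeta$. To see this, take $l$ large and $\alpha=I$ on levels $1,\dots,l-1$. Take $\alpha=e_1c_k$, with arbitrary rows $c_k$, at finitely many nodes $e^{-i(\xi+2\pi k)/d^l}$, and $\alpha=0$ on the rest of level $l$. Then
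\[
P(\zeta)=\sum_k\chi\big(d^{-l}(\xi+2\pi k)\big)\wh\phi(\xi+2\pi k)c_k,
\]
which is arbitrary by stability. The ranges of $a(\zeta)$, $\zeta^d=z$, span $\C^r$ because $T\Phi>0$. For $z\ne1$ they are all nonzero by (H1). This settles the case of nonperiodic $z$.

Let $z\ne1$ be periodic, with periodic child $\zeta_c$. Take $\alpha=I$ at all children of points of the cycle, except that $\alpha(\zeta_c)$ is diagonal. The $r-1$ columns of $P$ can then be chosen independently. One column contributes to $H(z)$ arbitrary vectors $b_\zeta\in\ran a(\zeta)$ for the children $\zeta\ne\zeta_c$, together with
\[
c=(I-tA)^{-1}(Ab+b'),\qquad b:=\textstyle\sum_\zeta b_\zeta .
\]
Here $t$ is an entry of $\alpha(\zeta_c)$ and $A$ is the product of $a$ around the cycle. The vector $b$ ranges over $U:=\sum_{\zeta\ne\zeta_c}\ran a(\zeta)$, and $b'$ ranges over the space $U'$ of contributions from the nonperiodic children of the other points of the cycle. By stability,
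\[
\ran a(\zeta_c)=\textstyle\sum_{k\ge0}A^k(AU+U'),\qquad U+\ran a(\zeta_c)=\C^r.
\]
Hence each new column can raise the rank as long as it is less than $r$. It remains to show that one column can give rank two. Suppose not. If $\dim U=1$, then $\ran a(\zeta_c)\subset U$, which is impossible. If $\dim U\ge2$, then $d=2$, $U'=0$, and $A$ is a scalar on $U$. Thus $U=\C^r$, and the scalar is nonzero by (H1). So $a$ is invertible along the cycle, which has length at least two. Now (H1) gives $U'\ne0$, a contradiction.

For $z=1$ we have $\C^r=\C e_1+\sum_kA^kU$ and $e_1^\tp U=0$. The first column contributes $e_1$ and a nonzero vector of $U$. The other columns are treated as above.

\emph{Step 3: the inequality.} For small $\beta$ we have $\Tr(\alpha^\star\alpha)<I$ on $\T\setminus\{1\}$. Since $T(PP^\star)=HH^\star$, \eqref{Peq} gives $T(PP^\star)>PP^\star$ there. Near $z=1$ write $H=[h_0,H']$ with $h_0=e_1+\bo(|\xi|^{2m})$. Then $P=[\sigma(\xi/d)h_0,H'\alpha']$ with $\alpha'$ small, so
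\[
T(PP^\star)-PP^\star\ge(1-\sigma(\xi/d)^2)h_0h_0^\star+\tfrac12H'H'^\star.
\]
The first row of $H'$ is $\bo(|\xi|^m)$ and its other rows are independent. So the right side dominates a positive multiple of $\Delta\Delta^\star$. Finally, approximate $P$ in $C^{2m}$ by a Laurent polynomial with the same derivatives up to order $2m$ at $z=1$.
\end{proof}

Choose a row $\varpi$ of Laurent polynomials, nowhere zero on $\T$, with $\varpi P=0$. Then $\varpi e_1=\bo(|\xi|^m)$. For positive definite $X\in\cG$ put
\[
h_X:=X\varpi^\star(\varpi X\varpi^\star)^{-1/2},\qquad \Psi(X):=T(X-h_Xh_X^\star).
\]
Then $h_X^\star X^{-1}h_X=1$ and $e_1^\tp h_X=\bo(|\xi|^m)$. The matrix $X-h_Xh_X^\star$ is a shorted operator in the sense of \cite{and}.

\begin{lemma}\label{lem:smooth}
$\Psi$ has a smooth positive definite fixed point $K\in\cG$ such that $I-\Psi'(K)$ is injective on $\cH$.
\end{lemma}

\begin{proof}
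Let $E_Y:=I-Y\varpi^\star\varpi/(\varpi Y\varpi^\star)$. Direct calculation gives $\Psi'(Y)X=T(E_YXE_Y^\star)$ and $\Psi(X)\le\Psi'(Y)X$, with equality if $X=Y$. In particular, $\Psi$ is monotone. Put $K_0:=PP^\star+c_0\Delta\Delta^\star>0$ and $K_{j+1}:=\Psi(K_j)$. Since $E_YP=P$, we have $K_1\ge K_0+c_0\Delta\Delta^\star$. So the $K_j$ increase, and they are bounded by a multiple of $\Phi$.

The $k$-th derivative of $K_{j+1}$ in $\xi$ equals $d^{-k}\Psi'(K_j)K_j^{(k)}$ plus terms controlled by lower derivatives. If $\pm K_j^{(k)}\le tK_j$, it follows that $\pm K_{j+1}^{(k)}\le(d^{-k}t+C_k)K_{j+1}$. By induction on $k$, all derivatives are bounded uniformly in $j$. Hence the limit $K$ is a smooth fixed point in $\cG$. Finally,
\[
c_0\Psi'(K)^j(\Delta\Delta^\star)\le\Psi'(K)^j(K-K_0)\le K-K_j\to0,
\]
so $\Psi'(K)^jX\to0$ uniformly for every $X\in\cH$.
\end{proof}

We now pass to polynomial solutions, and it is convenient to complexify them. Let $l_a$ be the length of the support of $a$, and put $\lambda(L):=\lceil(L+l_a)/(d-1)\rceil$. A \emph{solution of type $(L,L')$} consists of
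\begin{itemize}
\item polynomials $Q$ ($r\times r$) and $u$ ($r\times1$) in $z$, of degrees at most $\lambda(L)$ and $L$, with $Q$ invertible on $|z|\le1$ and $u(0)\ne0$;
\item polynomials $Q'$ ($r\times r$) and $u'$ ($1\times r$) in $1/z$, of degrees at most $\lambda(L')$ and $L'$, with $Q'$ invertible on $1\le|z|\le\infty$ and $u'(\infty)\ne0$,
\end{itemize}
such that $K:=QQ'$, $h:=Qu$ and $g:=u'Q'$ satisfy
\begin{gather}
u'u=1,\qquad K\in\cG,\qquad e_1^\tp h=\bo(|\xi|^m),\qquad ge_1=\bo(|\xi|^m),\label{sys1}\\
K-T(K-hg)=0.\label{sys2}
\end{gather}
Under \eqref{sys1}, the left side of \eqref{sys2} lies in the space of Laurent polynomials in $\cH$ with exponents in $[-\lambda(L'),\lambda(L)]$. A solution is \emph{regular} if \eqref{sys1} is submersive there and \eqref{sys2} is submersive onto this space along the manifold \eqref{sys1}. It is \emph{real} if $Q'=Q^\star$ and $u'=u^\star$. For a real solution, $G:=K-hh^\star$ satisfies $TG=G+hh^\star$ and $\det G\equiv0$.

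Let $\|\cdot\|$ denote the $l_1$ norm of the coefficients.

\begin{lemma}\label{lem:reg}
A regular solution of type $(L,L')$ is regular for every larger type. Moreover, let $X\in\cH$ have exponents in $[-\lambda(L'),p]$, $p\ge2$. Then the linearization of \eqref{sys2} along \eqref{sys1} takes the value $X$ at a variation of norm at most $p^C\|X\|$ in which only $Q$ exceeds the degrees of type $(L,L')$.
\end{lemma}

\begin{proof}
Since $u(0)\ne0$ and $u'(\infty)\ne0$, the extra coefficients of $u'u$ can be matched one at a time. Given $X\in\cH$, split $Q^{-1}XQ'^{-1}=Y_++Y_-$ into nonnegative and negative powers. The polynomial variations $QY_+$ and $Y_-Q'$ change $K$ by $X$. Restore \eqref{sys1} by a variation of type $(L,L')$. The error left in \eqref{sys2} has norm at most $C\|X\|$. Its top exponent is at most $\max\{\lambda(L),(p+L+l_a)/d\}$, and similarly at the bottom. After $O(\log p)$ such steps the error is of type $(L,L')$, and regularity removes it.
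\end{proof}

\begin{prop}\label{prop:base}
For each $J$ there is a real regular solution, of some type $(L_1,L_1)$, at which the map from real solutions to the first $J$ Taylor coefficients of $h$ is a submersion.
\end{prop}

\begin{proof}
We work in the Banach algebra with norm $\sum_j(1+|j|)^k|f_j|$, where $k$ is large. A positive definite $K$ has an outer factor $Q$ with $K=QQ^\star$, which depends real analytically on $K$ once normalized \cite{gk}. If $K$ is a Laurent polynomial, then $Q$ is a polynomial of the same degree.

Let $K$ be as in Lemma~\ref{lem:smooth}. After multiplying $Q$ by a generic constant unitary matrix, the last entry of the unit vector $Q^{-1}h_K$ has no zero on $\T$. Up to a scalar function of modulus one, this vector and every nearby unit vector have the form $u=[p^\tp,t]^\tp$. Here $p$ has $r-1$ entries and $t$ is the outer factor of $1-p^\star p$. Take the Hermitian $K\in\cG$ and $p$ as unknowns. Put $h=Qu$, and let $\tau$ be the Taylor polynomial of degree less than $m$ of $e_1^\tp h$ at $z=1$. The equations are
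\begin{equation}\label{banach}
K=T\big(K-(h-\tau e_1)(h-\tau e_1)^\star\big),\qquad\tau=0.
\end{equation}

Both $\Psi'(K)$ and the $K$-derivative of the right side of \eqref{banach} consist of $T$ composed with smooth multipliers and Riesz projections, up to finite rank. On functions with frequencies $|j|>l$, their norms are at most $Cd^{-k}+o(1)$ as $l\to\infty$, with $C$ independent of $k$. Fix $k$ so that $Cd^{-k}<1/2$. Then $I-\Psi'(K)$ is Fredholm of index zero on $\cH$, hence invertible. Letting $p$ follow $h_K$, we see that the first equation is submersive along $\tau=0$. The variations $f(I-uu^\star)Q^\star e_1$ of $u$ change $e_1^\tp h$ by $f+\bo(|\xi|^m)$. Thus \eqref{banach} is submersive.

Split $K$ into a Laurent polynomial of degree at most $l$ and a high frequency part. To keep the latter in $\cH$, correct it by a polynomial of fixed degree, whose norm is relatively $o(1)$. For large $l$, the high frequency part of \eqref{banach} is a contraction. If $p$ is a Laurent polynomial, so is the resulting $K$, because the iteration takes degree $q$ to degree at most $q/d+C(p)$. The same holds for the linearized equation with polynomial data. The remaining finitely many equations are submersive in the low part of $K$ and in $p$ along a finite-dimensional space $W$ of Laurent polynomials. Hence every Laurent polynomial $p_0$ close to the original $p$ gives a polynomial solution with $p\in p_0+W$.

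Replace $p_0$ by $p_0+\eta z^{-M}e_1$, where $\eta$ is small and $M-J$ exceeds all degrees occurring in $p_0$ and $W$. For $0\le j<J$ and $e\in\C^r$, the variation $z^{j-M}e$ of $u$ extends to a polynomial tangent vector. Indeed, we add a polynomial in $z$ to the last entry to keep $u^\star u=1$, and then correct along $W$. These tangent vectors are continuous in $\eta$. At $\eta=0$ they give arbitrary variations of the coefficients of $z^{-M},\dots,z^{J-1-M}$ in $h$, so they do so for small $\eta\ne0$.

Now multiply $u$ by $z^M$ and take $L_1$ large. It remains to check that $u^\star u=1$ is submersive. The row $z^{\deg u}u^\star$ has coprime polynomial entries, one of which has degree $\deg u$. By B\'ezout's identity and division by that entry, $u^\star y$ takes every polynomial value of degree at most $L_1$ with $y$ a polynomial of degree at most $L_1$. This suffices.
\end{proof}

\section{The Degree of the Determinant}\label{sec:deg}

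For a formal Laurent series in $1/z$, or in a root of $1/z$, let $\deg$ denote its largest exponent. Let $\cF_j$ be the space of columns of $r$ Laurent series in $1/z$ of degree at most $-j$. A \emph{pair} $(g,x)$ consists of a row and a column of power series in $1/z$ with $gx=0$ and $g(\infty)e_1\ne0$. Its \emph{$J$-jet} is the list of its first $J$ coefficients. The $J$-jets of pairs form an irreducible variety, parametrized by $g$ and the last $r-1$ entries of $x$. Given a pair, define
\[
\gamma(z):=g(z)a^\star(z)x(z^d),\qquad \cS f:=-\Tr(\gamma af).
\]
By (H2), $\det a\not\equiv0$. If $\gamma\ne0$, then $\cS$ has the right inverse $\cR f:=-(d\gamma a)^{-1}f(z^d)$, and therefore
\begin{equation}\label{sand}
\cF_{j/d^i+C}\subset\cS^i\cF_j\subset\cF_{j/d^i-C}
\end{equation}
with $C$ independent of $i$ and $j$.

Let $n$ be the least integer with $d^n\ge r$. We call the nodes of level $n$ \emph{leaves}. For a leaf $\zeta$ put
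\[
a_n(\zeta):=a(\zeta^{d^{n-1}})\cdots a(\zeta),\qquad
\mu(\zeta):=a^\star(\zeta)\,(\Pi a^\star)(\zeta^d)\cdots(\Pi a^\star)(\zeta^{d^{n-1}}).
\]
If $K=T(K-hg)$, $h=Kv$ and $\Pi=I-vg$, then $K=T(K\Pi)$, and iteration gives
\begin{equation}\label{iter}
K(z)=\sum_{\zeta\text{ leaf}}a_n(\zeta)\,(K-hg)(\zeta)\,\mu(\zeta).
\end{equation}
To study large $v$, we take $\Pi=I-Z_ixg$ on level $i$, with indeterminates $Z_1,\dots,Z_{n-1}$. Put $Z:=\prod_iZ_i^{d^i}$. For a set $B$ of $r$ leaves, let $\Delta_B(g,x)$ be the coefficient of $Z$ in the determinant with rows $g(\zeta)\mu(\zeta)$, $\zeta\in B$.

\begin{lemma}\label{lem:rows}
Any determinant formed from $r$ rows of the matrices $\mu(\zeta)$ contains only monomials dividing $Z$. Moreover, $\Delta_B(g,x)\ne0$ for some $B$ and some pair.
\end{lemma}

\begin{proof}
Each node perturbs the rows passing through it by multiples of a single row. This proves the first claim.

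Since $d^{n-1}<r\le d^n$, we can choose $B$ with at least one leaf under each node of level $n-1$. Then each node other than the root has $k$ leaves of $B$ under it, for some $1\le k\le r-1$. Fix a generic $z\in\C$. By interpolation we may treat the values of $(g,x)$ at different nodes as independent, subject to $gx=0$. We claim that the top coefficient of the exterior product of the $k$ rows leaving a node can represent any $k$-dimensional row space $V$. At a leaf the row is $g$, and this is clear. At another node, induction shows that the arriving rows can represent any $k$-dimensional space $U$. The top coefficient of $\bigwedge^k\Pi$ sends $U$ to $\C g+(U\cap x^\perp)$, provided that $Ux\ne0$ and this space has dimension $k$. So it suffices to choose $x\ne0$ with $Vx=0$, write $V=\C g\oplus V'$, and take $U=V'+\C\varrho$ with $\varrho x\ne0$. At the root, the arriving spaces can thus be made complementary.
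\end{proof}

The coefficient of $Z$ in $\det\sum_\zeta(a_nfg\mu)(\zeta)$ is, by the Cauchy--Binet formula,
\[
\fD(g,x,f):=\sum_B\det[a_n(\zeta)f(\zeta)]_{\zeta\in B}\,\Delta_B(g,x).
\]

\begin{lemma}\label{lem:sep}
Let $\gamma\ne0$, let $\zeta_0$ be a leaf of $z$, and let $e\in\C^r$. There are finitely many $f_\alpha\in\ker\cS^{n+1}$ and series $c_\alpha$ in $z^{-1/d^n}$ such that, for every leaf $\zeta$ and every multiple $j$ of $d^{n+1}$,
\[
\sum_\alpha c_\alpha\,\big(\cS^i(z^{-j}f_\alpha)\big)(\zeta)=\delta_{i,0}\,\delta_{\zeta,\zeta_0}\,\zeta_0^{-j}e,\qquad 0\le i\le n.
\]
If $g$ and $x$ are rational, so are $f_\alpha$ and $c_\alpha$.
\end{lemma}

\begin{proof}
We have $\cS^{n+1}f=\Tr^{n+1}(Af)$ for an invertible matrix $A$ of series. In a new variable $t$ put
\[
f(t):=A(t)^{-1}F(t)\prod_{i=1}^n(t^{d^{n+i}}-z),
\]
where $F$ is a vector combination of $t,t^2,\dots,t^{d^n}$. Choose $F$ so that $f(\zeta)=\delta_{\zeta,\zeta_0}e$ at the leaves. Then $f$ vanishes on levels $n+1,\dots,2n$. It is a combination of vectors $A(t)^{-1}t^ke_l$ with $d^{n+1}\nmid k$, and these lie in $\ker\cS^{n+1}$. The value of $\cS^if$ at a leaf involves only values of $f$ on level $n+i$, so the lemma follows.
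\end{proof}

We shall also need the following condition on $g$. For a chain $\zeta_0,\dots,\zeta_{r-1}$ with $\zeta_j^d=\zeta_{j-1}$,
\begin{equation}\label{path}
\det\big[g(\zeta_j)a^\star(\zeta_j)\cdots a^\star(\zeta_1)\big]_{j=0}^{r-1}\not\equiv0\quad\text{as a series in }1/\zeta_{r-1}.
\end{equation}
Fix $C_0>l_a+1$, depending only on $a$, so that $\cS\cF_{-C_0}\subset\cF_{-C_0}$ and every solution of $f=\cS f$ lies in $\cF_{-C_0}$, for all pairs.

\begin{lemma}\label{lem:gen}
There are numbers $J_1$ and $e_*$ and a nonempty Zariski open set $\cU$ of $J_1$-jets such that the following hold for every pair with jet in $\cU$.
\begin{enumerate}
\item $\gamma\ne0$, some $\Delta_B\ne0$, and \eqref{path} holds.
\item If $f\in\cF_{-C_0}$ and $f-\cS f\in\cF_{J_1}$, then $\deg\fD(g,x,f)\le e_*$. Equality holds for some solution of $f=\cS f$.
\end{enumerate}
The terms of $\fD$ of degree at least $e_*$ depend only on the $J_1$-jet of the pair and on $f$ modulo $\cF_{J_1}$.
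\end{lemma}

\begin{proof}
Take a pair whose free coefficients are algebraically independent over the countable field generated by the roots of unity and the coefficients of $a$ and $a^\star$. Item (1) holds for it by interpolation and Lemma~\ref{lem:rows}. If $\cS^{n+1}f=0$, then $\sum_{i=0}^n\cS^if+\sum_{i\ge1}\cR^if$ is fixed by $\cS$. For $f=z^{-j}f_\alpha$, the second sum lies in $\cF_{dj-C}$. Hence, by Lemma~\ref{lem:sep} with $j$ large, the leaf values of the fixed points of $\cS$ span the whole space over the field of series. They form a complex vector space, so they are Zariski dense. Since $\fD$ is a nonzero polynomial in the leaf values, it is nonzero at some fixed point. Let $e_*$ be its largest degree at a fixed point.

If $f-\cS f\in\cF_J$, then $f+\sum_{i\ge1}\cR^i(f-\cS f)$ is a fixed point which agrees with $f$ modulo $\cF_{dJ-C}$. So for large $J$ the maximum of $\deg\fD$ over such $f\in\cF_{-C_0}$ is again $e_*$. Together with item (1) and the value of $\deg\gamma$, this is ensured by a constructible condition on finitely many coefficients of the pair. The condition is defined over our countable field and holds at a generic point. It therefore holds on a Zariski open set.
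\end{proof}

From now on $L$ is a large multiple of $(d-1)d^n$, and
\[
N:=\frac{dL}{d-1},\qquad n_L:=\frac{rN}{d^n}+(n-1)L+e_*.
\]

\begin{prop}\label{prop:deg}
Suppose that $K=T(K-hg)$ and $h=Kv$, where $\deg K\le\lambda(L)$, $\deg g\le0$, $\deg v\le L$ and $\deg(gv)\le0$. If the $J_1$-jet of $(g,z^{-L}v)$ lies in $\cU$, then $\deg\det K\le n_L$. Equality holds if and only if $\deg\fD(g,z^{-L}v,z^{-N}h)=e_*$.
\end{prop}

\begin{proof}
Put $f:=z^{-N}h\in\cF_{-C_0}$. Modify $z^{-L}v$ modulo $\cF_L$ to obtain a pair $(g,x)$. From $h=-T(hg)v+(TK)v$ we get $f-\cS f\in\cF_{L/d-C}$. Now use \eqref{iter} and Lemma~\ref{lem:rows} with $Z_i=z^{L/d^i}$. This gives
\[
\det K=(-1)^rz^{n_L-e_*}\big(\fD(g,x,f)+O(z^{C-L/d^n})\big),
\]
and Lemma~\ref{lem:gen} applies.
\end{proof}

\section{Nondegenerate Solutions of High Degree}\label{sec:family}

For a solution of \eqref{sys1} and \eqref{sys2}, put $v:=Q'^{-1}u$ and $\Pi:=I-vg$. Then $h=Kv$, $gv=1$ and $\deg\det K=\deg\det Q$. The goal of this section is the following result.

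\begin{prop}\label{prop:good}
There are a large $L$, a real regular solution of type $(L,L)$ and $e\in\C^r$ such that
\begin{enumerate}
\item the $J_1$-jet of $(g,z^{-L}v)$ lies in $\cU$, and $\deg\det Q=n_L$;
\item $u'\adj(Q)e$ does not vanish at any zero of $\det Q$.
\end{enumerate}
\end{prop}

\subsection{A Family of Complex Solutions}
By Proposition~\ref{prop:base}, there is a real regular solution of type $(L_1,L_1)$ for which the jet of $g$ lies in the projection of $\cU$. For $L,L'\ge L_1$, let $\cM(L,L')$ be the connected component containing it of the complex manifold of regular solutions of type $(L,L')$. These manifolds are nested by Lemma~\ref{lem:reg}.

The map $(Q,u,Q',u')\mapsto(Q',u')$ on $\cM(L,L_1)$ takes values in a space independent of $L$. Choose $L_2$ and a point $(Q_0,u_0,Q',u')\in\cM(L_2,L_1)$ at which its rank is maximal over all $L$ and all points. We may keep the jet of $g$ in the projection of $\cU$. Let
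\[
E:=\{y\in\C[z]^r:u'y=0\},\qquad E_p:=\{y\in E:\deg y\le p\}.
\]
By Lemma~\ref{lem:reg}, each $y\in E_L$ is, up to terms of degree at most $L_2$, the $u$-component of a tangent vector of $\cM(L,L_1)$. By maximality of the rank, we can subtract a tangent vector of $\cM(L_2,L_1)$ so that $Q'$ and $u'$ do not vary. The constant rank theorem now gives a holomorphic family of solutions, defined for small $y\in E_L$, with
\begin{equation}\label{family}
Q',\ u',\ g\ \text{ fixed},\qquad u-u_0-y\in E_{L_2}.
\end{equation}
By the same lemma, its differential at $y=0$ can be taken to have norm at most $L^C$.

Choose $x_0\in\C[1/z]^r$ with $u'x_0=0$ such that $x:=Q'^{-1}x_0$ gives a pair $(g,x)$ with jet in $\cU$. Then the jet of $(g,\eps x)$ lies in $\cU$ for all but finitely many $\eps$. From now on $\cS$ belongs to $(g,x)$. Constants $C$ may depend on the choices made so far, but not on those that follow.

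Fix a large $J$. For any $\nu_0$, the spaces $\cS^{\nu_0}\cF_k$ with $d^{\nu_0}J\le k\le2d^{\nu_0}J$ form a chain with at most $r(J+2C+1)$ jumps, by \eqref{sand}. So for large $\nu_0$ the chain is constant on some interval $|k-k_0|\le C+1$. Let $i$ be large and put
\[
N:=d^ik_0,\qquad L:=(d-1)N/d,\qquad \nu:=\nu_0+i,\qquad t:=N/d^\nu\in[J,2J],\qquad\delta:=1/(4dk_0).
\]
Note that $t$ and $\delta$ do not depend on $L$, and $\nu=O(\log L)$. By \eqref{sand} again,
\begin{equation}\label{lattice}
\cL:=\cS^\nu\cF_k\quad\text{does not depend on $k$ for }|k-N|\le4d\delta N.
\end{equation}
Also $\cF_{t+C}\subset\cL\subset\cF_{t-C}\subset\cF_{J_1}$ and $\cL\subset\cS\cL$.

We evaluate the family \eqref{family} at $\eps z^Lx_0+\eps\sum_\alpha\tau_\alpha y_\alpha$, where the $y_\alpha$ form a basis of $E_{(1-\delta)L}$ and $\eps,\tau_\alpha$ are indeterminates. Let $\kk$ be the algebraic closure of $\C((\tau_\alpha)_\alpha)$, the field of rational functions in the $\tau_\alpha$. The coefficients of $K$, $h$ and $v$ lie in $\kk[[\eps]]$, and a subscript $i$ denotes the coefficient of $\eps^i$. We extend scalars without further mention. A dot denotes the derivative in a direction $y\in E_{(1-\delta)L}$. It is a linear combination of the derivations $\eps^{-1}\partial/\partial\tau_\alpha$. By \eqref{family},
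\[
\deg(v_1-z^Lx)\le(1-\delta)L,\qquad \deg v_i\le C\ \ (i\ne1),\qquad \deg(\dot v-Q'^{-1}y)\le C.
\]

\subsection{The Leading Coefficients}

\begin{lemma}\label{lem:resp}
We have $\deg K_i\le(N-L)(1-d^{-i})+C$. If $y\in E_p$ with $\delta L\le p\le(1-\delta)L$, then, with $\delta_1:=\delta/(2d^2)$,
\[
z^{-N}\dot h_i\in\cS^i\big(z^{-N}Q_0y+\cF_{N-p+\delta_1L}\big)\qquad\text{for all }i\ge0.
\]
\end{lemma}

\begin{proof}
The identity $K=T(K\Pi)$ gives $\deg K_i\le d^{-1}\max\{\deg K_i,\,L+\max_{j<i}\deg K_j\}+C$. The first claim follows by induction. Put $p_i:=N-(N-p)/d^i$, so that $p_0=p$ and $p_i=L+p_{i-1}/d$. Then
\[
\deg(K\dot v)_i\le p_i-(L-p)(1-d^{-i})+C.
\]
The same induction applied to $\dot K=T(\dot K\Pi)-T(K\dot vg)$ gives $\deg\dot K_i\le p_i/d+C$.

Now use $\dot h=\dot Kv+K\dot v$ and $\dot K=-T(\dot hg)+T\dot K$. Up to terms of degree at most $p_i-\delta L/d^2+C$, we obtain $\dot h_0=Q_0y$ and $\dot h_i=-T(\dot h_{i-1}g)z^Lx$ for $i\ge1$. The last expression equals $z^N\cS(z^{-N}\dot h_{i-1})$. By \eqref{sand}, the errors multiplied by $z^{-N}$ lie in $\cS^i\cF_{N-p+\delta_1L}$.
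\end{proof}

Let $\cV$ be the $\kk[[\eps]]$-module of all $f\in(\cF_{-C_0}/\cL)[[\eps]]$ such that $f-\eps\cS f$ has coefficients in $\cS\cL$.

\begin{lemma}\label{lem:span}
For $y\in E_{(1-2\delta)L}$ and $i<\nu$ we have $z^{-N}\dot h_i\in\cS^{i+1}\cF_N\subset\cL$. The classes of $\eps^{-\nu}z^{-N}\dot h$ modulo $\cL$, for these $y$, generate $\cV$. Consequently, $\deg\det K=n_L$.
\end{lemma}

\begin{proof}
Since $N-L=N/d$, the first claim follows from Lemma~\ref{lem:resp} and $\cF_{N/d+\delta L}\subset\cS\cF_N$. The identity $\dot h=-T(\dot hg)v+(T\dot K)v+K\dot v$ shows that $(I-\eps\cS)(z^{-N}\dot h)$ has coefficients in $\cF_{\delta L-C}$. So our classes lie in $\cV$. The constant term of an element of $\cV$ lies in $\cS\cL/\cL$, and $\eps f\in\cV$ implies $f\in\cV$. By Nakayama's lemma, it is enough to show that the vectors $z^{-N}\dot h_\nu$ span $\cS\cL/\cL$.

The vectors $\cS(Q_0y)$, $y\in E$, span the whole space over the field of series. Indeed, if a row $\ell$ annihilates them, then $\ell(z^d)aQ_0E=0$ because $zE\subset E$. Hence $\ell K_0=\ell\,T(Q_0(I-u_0u')Q')=0$, and $\ell=0$. Also $\cS(c(z^d)f)=c\,\cS f$ for scalar $c$. Expand a given vector in a fixed basis of the form $\cS(Q_0y)$ and keep the polynomial parts of the coefficients. This gives
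\[
\cS\cF_k\subset\cS\big(z^{-N}Q_0E_{N-k+C}+\cF_{N-C}\big).
\]
Let $N/d+3\delta L\le k\le N-\delta L$. By Lemma~\ref{lem:resp}, every element of $\cS^\nu\cF_k$ equals some $z^{-N}\dot h_\nu$ modulo $\cS^\nu\cF_{k+1}+\cL$. By \eqref{sand} and \eqref{lattice}, $\cS\cL\subset\cS^\nu\cF_{N/d+3\delta L}$ and $\cS^\nu\cF_{N-\delta L}=\cL$. Induction on $k$ proves the second claim.

Finally, $\cV[1/\eps]$ is a finite-dimensional space defined over $\C(\eps)$, and it contains the class of $z^{-N}h$. The $\tau$-derivatives of this class span it. So the coordinates of the class are algebraically independent over $\C(\eps)$. By Lemma~\ref{lem:gen}, the coefficient of $z^{e_*}$ in $\fD(g,\eps x,\cdot)$ is a nonzero polynomial on $\cV[1/\eps]$. It therefore does not vanish at $z^{-N}h$, and Proposition~\ref{prop:deg} gives $\deg\det K=n_L$.
\end{proof}

\subsection{The Zeros of the Determinant}
Let $\KK$ be the field of Puiseux series in $\eps$ over $\kk$. It is algebraically closed, and the derivations extend to it. Let $|\cdot|$ be its non-archimedean absolute value, with $|\eps|<1$. Put $\|\sum f_jz^j\|_\rho:=\max_j|f_j|\rho^j$. The module $E$ is a direct summand of $\C[z]^r$. Let $Y(z)$ be an $r\times(r-1)$ basis matrix for it, which has a polynomial left inverse.

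\begin{lemma}\label{lem:int}
Let $z_0\in\KK$, $|z_0|>1$, and $\rho:=|z_0|^{1/d^k}$. Let $M$ be the number of nodes of $z_0$ on levels $1,\dots,k$, and let $C<p\le(1-\delta)L-M-C$. Given $c_\zeta\in\ker g(\zeta)$ at these nodes, there is a direction $y$ over $\KK$, divisible by $z^p$, with
\[
\dot v(\zeta)=c_\zeta,\qquad\|z^{-p}y\|_\rho\le\max_\zeta|\zeta|^{C-p}|c_\zeta|.
\]
\end{lemma}

\begin{proof}
Take $y=z^pY\pi$ with $\deg\pi<M$. Then $\dot v=Q'^{-1}Y(z^p\pi+\pi_1)$, where $\pi_1$ is linear in $\pi$, $\deg\pi_1\le C$ and $\|\pi_1\|_1\le\|\pi\|_1$. Distinct nodes satisfy $|\zeta-\zeta'|=\max(|\zeta|,|\zeta'|)\ge\rho$. So Lagrange's formula gives $\|\pi\|_\rho\le\max_\zeta|\pi(\zeta)|$. Since $|\zeta^{-p}\pi_1(\zeta)|<\|\pi\|_\rho$ for $\pi\ne0$, the map $\pi\mapsto(\pi(\zeta)+\zeta^{-p}\pi_1(\zeta))_\zeta$ is invertible with the same bound.
\end{proof}

\begin{lemma}\label{lem:rank}
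If $J$ is large and $L$ is large in terms of $J$ and $\delta$, then $QY$ has rank $r-1$ at every $z_0\in\KK$.
\end{lemma}

\begin{proof}
Suppose that $(QY)(z_0)w'=0$ with $w'\ne0$. Then $\det Q(z_0)=0$. So either $|z_0|>1$, or $|z_0|=1$ and the residue of $z_0$ is a zero of $\det Q_0$. Choose a row $\ell\ne0$ which annihilates $(QY)(z_0)$ and $(\partial_z(QY))(z_0)w'$. These are at most $r-1$ conditions. Put $w:=(Q'^{-1}Y)(z_0)w'\ne0$, so that $g(z_0)w=0$. Differentiating $(QY)(z_0)w'=0$ gives
\begin{equation}\label{ann}
\ell\dot K(z_0)w=0\qquad\text{for every direction }y.
\end{equation}
We shall contradict \eqref{ann}. Put $\eta:=d^{-r}/8$.

\emph{Case 1: $|z_0|\ge|\eps|^{-\eta}$.} Put $\rho:=|z_0|^{1/d^n}$, so that $|\eps|\ge\rho^{-C}$. If $\dot v$ vanishes on levels $1,\dots,n-1$, then \eqref{iter} gives
\begin{equation}\label{case1}
\ell\dot K(z_0)w=\sum_{\zeta\text{ leaf}}\ell\,\big(a_n(\dot K-\dot hg)\mu\big)(\zeta)\,w.
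\end{equation}
At the nodes, $v=\eps\zeta^L(x+O(\rho^{C-\delta L}))$. Apply Lemma~\ref{lem:rows} with $Z_i=\eps z_0^{L/d^i}$. Since $|\Delta_B|\ge\rho^{-C}$ for some $B$, the rows $(g\mu)(\zeta)$, $\zeta\in B$, form a basis. By Cramer's rule, every row of every $\mu(\zeta)$ has coordinates of size at most $\rho^C$ in this basis. Normalize so that $|\ell|=1$ and $\max_\zeta|(g\mu)(\zeta)w|=1$, attained at $\zeta_0$. Then $|\mu(\zeta)w|\le\rho^C$ for all leaves. Choose a coordinate vector $e$ with $|\ell a_n(\zeta_0)e|\ge\rho^{-C}$.

Use Lemma~\ref{lem:sep} with $|j-3t/4|\le C$. As $t$ is large, $z^{-j}f_\alpha\in\cS\cL$, so $\sum_{i=0}^n\eps^i\cS^i(z^{-j}f_\alpha)\in\cV$. By Lemma~\ref{lem:span}, some direction in $E_{(1-2\delta)L}[[\eps]]$ gives
\[
z^{-N}\dot h=\eps^\nu\sum_{i=0}^n\eps^i\cS^i(z^{-j}f_\alpha)+\sum_{i\ge0}\eps^il_i .
\]
Here $l_i\in\cF_{t-C}$ for all $i$, and $l_{\nu-k}\in\cF_{d^{k-1}t-C}$ for $k\ge1$. So the last sum has size at most $|\eps|^\nu\rho^{C-t}$ at the leaves. Combining these directions with the coefficients $c_\alpha(z_0)$, we get $y$ with $\|y\|_1\le\rho^C$ and
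\[
\dot h(\zeta)=\eps^\nu\zeta^N\big(\delta_{\zeta,\zeta_0}\zeta_0^{-j}e+O(\rho^{C-t})\big).
\]
By Lemma~\ref{lem:int} with $p=(1-\delta)L-O(1)$, we can make $\dot v$ vanish on levels $1,\dots,n-1$ by adding a direction with coefficients of size at most $\rho^{C-\delta L}$. This changes $\dot h(\zeta)$ by at most $\rho^{N+C-\delta L}$. Also $|\dot K(\zeta)|\le\rho^{N+C-L}$. Hence \eqref{case1} has one term of size at least $|\eps|^\nu\rho^{N-3t/4-C}$, and the rest has size at most $\max(|\eps|^\nu\rho^{N+C-t},\rho^{N+C-\delta L})$. Since $t$ is large and $|\eps|^\nu\ge\rho^{-O(\log L)}$, the sum is nonzero.

\emph{Case 2: $1<|z_0|<|\eps|^{-\eta}$.} Start from $\ell_{z_0}:=\ell$ and $w_{z_0}:=w$, and define at each node
\[
\ell_\zeta:=\ell_{\zeta^d}\,a(\zeta),\qquad\kappa_\zeta:=(ga^\star)(\zeta)\,w_{\zeta^d},\qquad w_\zeta:=a^\star(\zeta)w_{\zeta^d}-\kappa_\zeta v(\zeta)\in\ker g(\zeta).
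\]
Iterating $\dot K=T(\dot K\Pi)-T(K\dot vg)$, we get for every $l$
\begin{equation}\label{tree}
\ell\dot K(z_0)w=\sum_{\text{level }l}\ell_\zeta\dot K(\zeta)w_\zeta-\sum_{\text{levels }1,\dots,l}\kappa_\zeta\,\ell_\zeta(K\dot v)(\zeta).
\end{equation}
Let $k\ge1$ be least with $|z_0|^{1/d^k}\le|\eps|^{-1/L}$. Then $d^k\le d\eta L$, so there are at most $L/4$ nodes on levels $1,\dots,k+r-1$. Lemma~\ref{lem:int} applies to them with $p=\lfloor L/2\rfloor$.

We first show that $\ell_\zeta\ne0$ and $w_\zeta\ne0$ at some node of level $k$. Call $\zeta$ \emph{nonsingular} if $a(\zeta)$ and $a^\star(\zeta)$ are invertible, and then put $\beta(\zeta):=g(\zeta^d)a^\star(\zeta)^{-1}v(\zeta)$. If $w_{\zeta^d}\ne0$ and $w_\zeta=0$, then $\beta(\zeta)=0$. So we need a chain of nonsingular nodes on which $\beta\ne0$. Where $\beta(\zeta)=0$, the row $g(\zeta^d)a^\star(\zeta)^{-1}$ is not a multiple of $g(\zeta)$, since $gv=1$. By Lemma~\ref{lem:int}, the values $\dot\beta(\zeta)$ at such nodes can be prescribed independently. On the other hand, differentiating $\beta(\zeta)=0$ shows that each of them is a fixed multiple of $\dot z_0$. Thus there is at most one such node, and there is none if $z_0\in\C$. If $z_0\notin\C$, all nodes are nonsingular and the chain exists because $d\ge2$. If $z_0\in\C$, which matters only in Case 3, the chain exists by (H2).

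Let $\zeta_0$ maximize $|\ell_\zeta||w_\zeta|$ on level $k$, and normalize so that $|\ell_{\zeta_0}|=|w_{\zeta_0}|=1$. For $1<\varrho\le|\eps|^{-1/L}$, Lemma~\ref{lem:resp} gives $\|K-K_0\|_\varrho\le\varrho^{C-L/2}$, and $\|\Pi\|_\varrho\le\varrho^C$. Hence $K$, $K^{-1}$ and $\Pi$ have size at most $|\zeta|^C$ on levels $k$ and deeper. At each node $\zeta'$ we have $\ell_{\zeta'}K(\zeta')=\sum_{\zeta^d=\zeta'}\ell_\zeta(K\Pi a^\star)(\zeta)$. So there is a chain $\zeta_0,\dots,\zeta_{r-1}$ with
\[
|\ell_{\zeta_j}(K\Pi)(\zeta_j)|\ge|\zeta_0|^{-C},\qquad 1\le j\le r-1.
\]
Apply the rows in \eqref{path} to $w_{\zeta_0}$. The results are combinations of $\kappa_{\zeta_1},\dots,\kappa_{\zeta_{r-1}}$ with coefficients of size at most $|\zeta_0|^C$. By \eqref{path}, $|\kappa_{\zeta_j}|\ge|\zeta_0|^{-C}$ for some $j\ge1$.

Put $l:=k+j$ and $\rho:=|\zeta_j|$. By Lemma~\ref{lem:int}, let $\dot v(\zeta_j)$ be a suitable column of $\Pi(\zeta_j)$, and let $\dot v$ vanish at all other nodes of levels $1,\dots,l$. The second sum in \eqref{tree} then has size at least $\rho^{-C}$. For $1<\varrho\le\rho$ we have
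\[
\|\dot v\|_\varrho\le\rho^C(\varrho/\rho)^p,\qquad\|\dot K\|_{\varrho^d}\le\varrho^C\max(\|\dot K\|_\varrho,\|\dot v\|_\varrho),\qquad\|\dot K\|_1\le\rho^{C-p}.
\]
Iterating the middle inequality gives $\|\dot K\|_\rho\le\rho^{C-p(1-1/d)}$. So the first sum in \eqref{tree} is smaller than the second, and \eqref{ann} fails.

\emph{Case 3: $|z_0|=1$.} The residue $z_*$ of $z_0$ is one of finitely many complex numbers outside the closed unit disc. Fix $k$, independent of $L$, so that $\det K_0$ and the determinant in \eqref{path} vanish at no node of $z_*$ of level $k$ or deeper. We claim that the following hold at $\eps=0$ for the nodes of $z_*$.
\begin{enumerate}
\item[(a)] The values $\dot v(\zeta)\in\ker g(\zeta)$ on levels $1,\dots,k$ can be prescribed arbitrarily.
\item[(b)] Let rows $\ell_\zeta$ and columns $w_\zeta\in\ker g(\zeta)$ be given on level $k$, both nonzero at some node. Then $\sum\ell_\zeta\dot K(\zeta)w_\zeta\ne0$ for some direction with $\dot v=0$ on levels $1,\dots,k$.
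\end{enumerate}
To prove this, repeat the last two paragraphs of Case 2 with the ordinary absolute value on $\C$. The number of nodes is bounded, and the powers $|\zeta_0|^{\pm C}$ become constants. Take $y=z^pY\pi$ with $p=\lfloor L/2\rfloor$ and $\pi$ of bounded degree. The bound on the differential of \eqref{family} gives $\|\pi_1\|+\|\dot K\|\le L^C\|\pi\|$, and $\deg\dot K\le p/d+C$. Thus the terms $\zeta^{-p}\pi_1(\zeta)$ are negligible, and the interpolation is possible with $\|\pi\|\le C\rho^{-p}$. The first sum in \eqref{tree} is $O(L^C\rho^{-p(1-1/d)})$. This tends to zero, uniformly in the normalized data, and (a) and (b) follow.

Statements (a) and (b) are algebraic, so they remain true over the algebraically closed field $\kk$. By (a), the values of $\dot v$ at the nodes of $z_0$ can also be prescribed over $\KK$. Moreover, each direction in (b) lifts to one with $\dot v=0$ on levels $1,\dots,k$ of $z_0$. As in Case 2, $\max|\ell_\zeta||w_\zeta|\ne0$ on level $k$. Normalize this maximum to be one and reduce \eqref{tree}, with $l=k$, to the residue field. Then (b) contradicts \eqref{ann}.
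\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
By Lemmas~\ref{lem:span} and~\ref{lem:rank}, for generic numerical $\tau_\alpha$ and small $\eps$ we get a point of $\cM(L,L_1)\subset\cM(L,L)$ at which item (1) holds and $QY$ has full rank everywhere. At a zero of $\det Q$, the kernel of $Q$ is then a line not annihilated by $u'$. So item (2) holds for generic $e$.

By Proposition~\ref{prop:deg}, $\deg\det Q\le n_L$ near this point, hence on all of the connected manifold $\cM(L,L)$. Using the leading coefficient of $\det Q$ and a resultant, we see that items (1) and (2) hold outside a proper analytic subset. The real solutions are the fixed points of an antiholomorphic involution of $\cM(L,L)$, and there is at least one. They therefore form a totally real submanifold of maximal dimension, which lies in no proper analytic subset.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rank1}}\label{sec:proof}

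\begin{proof}[Proof of Theorem~\ref{thm:rank1}]
Let $(Q,u)$ vary near the real solution of Proposition~\ref{prop:good}. Factor $\det Q=q_1q_2$, where $q_1$ is monic of degree $n_L$ and its zeros are near the original zeros. Then $q_1$ is analytic in $Q$, and any zeros of $q_2$ are near infinity. For a scalar polynomial $\beta$ of degree less than $n_L$, let $R_\beta$ be the remainder of $\beta\adj(Q)e$ modulo $q_1$. Put
\[
F:=q_1u+R_\beta,\qquad h:=QF/q_1,\qquad K:=QQ^\star.
\]
Since $Q\adj Q=q_1q_2I$, the vector $h$ is a polynomial of degree at most $\lambda(L)+L$. For real $c$, replace the equation $u^\star u=1$ by
\begin{equation}\label{ceq}
F^\star F=q_1^\star q_1-c,
\end{equation}
and keep the other equations in \eqref{sys1} and \eqref{sys2}, with $g=h^\star$.

At $\beta=0$ and $c=0$, the differential of \eqref{ceq} in $(u,\beta)$ is
\[
(y,\beta)\mapsto q_1^\star q_1(u^\star y+y^\star u)+q_1^\star u^\star R_\beta+R_\beta^\star uq_1.
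\]
It is onto the Hermitian Laurent polynomials of degree at most $L+n_L$. Indeed, $q_1^\star u^\star\adj(Q)e$ is invertible modulo $q_1$, by Proposition~\ref{prop:good} and because the zeros of $q_1$ lie outside the closed disc. So $\beta$ can match a given Hermitian polynomial modulo $q_1$, and by symmetry modulo $q_1^\star q_1$. The rest is matched by $y$, by regularity. The other equations are submersive along $\{\beta=0,\ u^\star u=1\}$, again by regularity. The implicit function theorem gives a nearby solution for each small $c>0$.

Put $G:=K-hh^\star$. Then $G\in\cG$, $TG=G+hh^\star$ and $e_1^\tp h=\bo(|\xi|^m)$. By \eqref{ceq},
\[
G=Q\Big(I-\frac{FF^\star}{q_1q_1^\star}\Big)Q^\star>0\ \text{ on }\T,\qquad\det G=c\,q_2q_2^\star.
\]
The vector $v:=K^{-1}h=(Q^\star)^{-1}F/q_1$ has degree at most $L$, and $gv=1-c/(q_1q_1^\star)$. For small $c$ the jet of $(g,z^{-L}v)$ is still in $\cU$. Proposition~\ref{prop:deg} gives $\deg\det Q\le n_L$. Hence $q_2$ is constant, and so is $\det G$.
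\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Comparing ranks in \eqref{poly} gives $s\ge(d-1)r$. For the upper bound in item (i), take $G=I\in\cG$ and write $TI-I=\Delta X\Delta^\star$. As in \cite{hl}, $X=(I+X/4)^2-(I-X/4)^2$. So Proposition~\ref{prop:fb} applies with $k=2r$.

Now let $\phi$ be stable. Then $1$ is a simple eigenvalue of $T$ on Laurent polynomials, with eigenvector $\Phi$ \cite{shen,jiang}. If $s=(d-1)r$, the matrix with block rows $A$ and $B$ is square, and \eqref{poly} implies $AA^\star=I$. Thus $T$ fixes $\theta^{-1}(\theta^{-1})^\star$, and so $\det\Phi$ is constant. Conversely, $\Phi\notin\cH$, so $I-T$ is invertible on the Laurent polynomials in $\cH$ of any large bounded degree. Hence $T$ has a polynomial fixed point in $\cG$, which is a positive multiple of $\Phi$. If $\det\Phi$ is constant, Proposition~\ref{prop:fb} applies to it with $k=0$.

If $\det\Phi$ is not constant, we have just shown that $s_{\min}\ge(d-1)r+1$. Theorem~\ref{thm:rank1}, whose proof gives $G\in\cG$, and Proposition~\ref{prop:fb} with $k=1$ and $\Sigma=1$ give equality.
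\end{proof}

\section{Some Examples}\label{sec:ex}

\begin{exmp}\label{ex:spline}
Let $2\le r\le m$, and let $\phi$ consist of the $r$ B-splines of order $m$ whose shifts form a basis of the splines with $r$-fold integer knots. These shifts are linearly independent, hence stable, and the mask has $m$ sum rules for every $d$. Integration by parts gives
\[
\wh\phi(\xi)=P(z)\,[\xi^{-m},\dots,\xi^{r-1-m}]^\tp,
\]
where the $r\times r$ Laurent polynomial $P$ records the jumps of the derivatives of $\phi$. Suppose that $cP(z_0)=0$ for a row $c\ne0$ and $z_0\ne0$. Then the nonzero spline $\sum_kz_0^{-k}c\phi(\cdot-k)$ has no jumps. It is thus a polynomial, which forces $z_0=1$. Since $\det a$ is a nonzero multiple of $\det P(z^d)/\det P(z)$, it vanishes only at $d$-th roots of unity. Therefore (H1) and (H2) hold, and $s_{\min}\le(d-1)r+1$.

For $m=4$ and $r=2$ we get the space generated by the Hermite cubics. Their Gramian has determinant $1/210$ at $z=1$ and $17/1050$ at $z=-1$. Hence for $d=2$ the minimum is exactly three generators, with four vanishing moments and balancing order four. For comparison, the general construction in \cite{hl} gives eight generators, and \cite[Example 5]{hl} has six generators with two vanishing moments.
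\end{exmp}

\begin{exmp}\label{ex:fail}
Let $\phi_0$ and $a_0$ be as in Example~\ref{ex:spline}. Put
\[
a(z):=\frac{2+z^d}3\,a_0(z),\qquad\wh\phi(\xi):=\wh{\phi_0}(\xi)\prod_{j\ge0}\frac{2+e^{-i\xi/d^j}}3 .
\]
The product is the Fourier transform of a compactly supported probability measure and has no real zeros. So $\phi$ is compactly supported and stable, and $a$ has $m$ sum rules and satisfies (H1). But $a$ vanishes at all $d$-th roots of $-2$. Hence $A(-2)=0$ for every strongly invertible $\theta$, and \eqref{poly} forces $s\ge dr>(d-1)r+1$. Thus (H2) cannot be omitted from Theorem~\ref{thm:main}.
\end{exmp}

\end{document}
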